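\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sharpP}{\#\mathsf{P}}

\title[Universality of chromatic symmetric functions]{The universality and complexity of chromatic symmetric functions of Dyck paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matherne, Morales and Selover showed that the Newton polytope of the chromatic symmetric function of a Dyck path is a permutahedron, and conjectured that the function is Lorentzian. A counterexample of Liu and Vinzant left open which inequalities the coefficients do satisfy. We prove a converse to the Stanley--Stembridge theorem: every homogeneous symmetric polynomial whose coefficients in the elementary basis are all positive rationals is, up to a scalar and a monomial, the restriction of such a chromatic symmetric function to a face of its Newton polytope. Hence every homogeneous, translation-invariant polynomial inequality among the coefficients is a consequence of $e$-positivity. In particular, log-concavity in root directions fails, by arbitrarily large factors. We also show that the coefficient at a vertex of the polytope is $\sharpP$-complete, answering a question of the same authors, and that it is $\mathsf{NP}$-hard to approximate within a factor $2^{n^{1-\delta}}$.
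\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Stanley's chromatic symmetric function \cite{St} of a graph $G$ is
\[
X_G=\sum_{\kappa\text{ proper}}\ \prod_{v\in V(G)}x_{\kappa(v)}.
\]
It counts proper colorings according to how often each color is used. The most studied case is the indifference graph $G(d)$ of a Dyck path $d$. Here $X_{G(d)}$ encodes the symmetric group action on the cohomology of a regular semisimple Hessenberg variety \cite{BC}. Write
\[
X_{G(d)}=\sum_\alpha c^d_\alpha\,{\bf x}^\alpha=\sum_\rho b^d_\rho\,e_\rho .
\]
Two theorems describe the signs of these numbers. The first was conjectured by Stanley and Stembridge \cite{SS}.

\begin{theorem}[Hikita \cite{Hi}]\label{thm:hikita}
For every Dyck path $d$ and partition $\rho$ we have $b^d_\rho\ge0$.
\end{theorem}

Its graded refinement has since been proved in \cite{OAI}, while the related conjecture that claw-free graphs are Schur positive has turned out to be false \cite{MM,Pr}. For the second theorem, let $\lambda(d)$ be the weight of the greedy coloring of $G(d)$. It is a partition and can be computed in polynomial time.

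\begin{theorem}[{Matherne--Morales--Selover \cite[Theorem 4.1]{MMS}; see also Chow \cite{Ch}}]\label{thm:mms}
We have $c^d_\alpha\ne0$ if and only if the decreasing rearrangement of $\alpha$ is dominated by $\lambda(d)$. Thus the support of $X_{G(d)}$ consists of the lattice points of the permutahedron of $\lambda(d)$.
\end{theorem}

Much less is known about the sizes of the coefficients. The main conjecture of \cite{MMS} was that $X_{G(d)}$ is Lorentzian in the sense of Br\"and\'en and Huh \cite{BH}, and it was proved there for abelian paths. It would imply log-concavity in root directions:
\begin{equation}\label{eq:lc}
(c^d_\alpha)^2\ \ge\ c^d_{\alpha+{\bf u}_i-{\bf u}_j}\,c^d_{\alpha-{\bf u}_i+{\bf u}_j},
\end{equation}
where ${\bf u}_i$ is the $i$th unit vector. Liu and Vinzant found a path of length $8$ for which neither $X_{G(d)}$ nor its normalization is Lorentzian \cite[Appendix A]{MMS}. Their example concerns the signature of one $4\times4$ matrix and does not decide \eqref{eq:lc}. So it remained possible that \eqref{eq:lc}, or some other weakening of the conjecture, holds for all paths. (A different log-concavity conjecture, in the grading variable, was recently disproved by Kafidov \cite{Ka}.)

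This paper determines what survives. Among homogeneous, translation-invariant polynomial inequalities, only the consequences of Theorem~\ref{thm:hikita} do.

\subsection{Main results}

Fix $r\ge0$ and $k\ge1$, and put $I=\{r+1,\dots,r+k\}$ and $y_i=x_{r+i}$. The points of the permutahedron that agree with the vertex $\lambda(d)$ outside $I$ form a face. The restriction of $X_{G(d)}$ to this face is a monomial times the symmetric polynomial
\[
X_d^{r,k}(y_1,\dots,y_k)=\Big[\prod_{j\notin I}x_j^{\lambda(d)_j}\Big]X_{G(d)},
\]
which we call a \emph{face polynomial}. By Theorem~\ref{thm:hikita}, face polynomials are $e$-positive. Our main result is a converse.

\begin{theorem}[Universality]\label{thm:main}
Let $k\ge2$ and $N\ge1$, and let
\[
F=\sum_{\mu\vdash N,\ \mu_1\le k}a_\mu\,e_\mu(y_1,\dots,y_k),
\]
where the $a_\mu$ are arbitrary positive rational numbers. Then there are a Dyck path $d$, integers $r,M\ge0$ and a constant $C>0$ such that
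\[
X_d^{r,k}=C\,(y_1\cdots y_k)^M\,F .
\]
\end{theorem}

The same construction controls the faces of dimension zero. We call $c^d_{\lambda(d)}$ the \emph{leading coefficient}. By unitriangularity it is also the coefficient of $s_{\lambda(d)}$ and of $e_{\lambda(d)'}$ in $X_{G(d)}$.

\begin{theorem}\label{thm:hard}
Let the input be a Dyck path $d$ of length $n$.
\begin{enumerate}
\item Computing $c^d_{\lambda(d)}$ is $\sharpP$-complete, under a reduction with at most one oracle call.
\item For every fixed $\delta>0$, approximating $c^d_{\lambda(d)}$ within a factor $2^{n^{1-\delta}}$ is $\mathsf{NP}$-hard.
\end{enumerate}
\end{theorem}

Both proofs cut the graph into cliques and read a coloring as a sequence of words, one for each clique. On a face of the Newton polytope this sequence behaves like a random walk on permutations, conditioned on its endpoints. The key step is Proposition~\ref{prop:switch}, in which one extra color passes through the word either early or late, and thereby switches many distant transpositions at once.

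Theorem~\ref{thm:main} is modeled on universality theorems in algebraic geometry, such as \cite{Vak}. Computations have been encoded in unit interval graphs before, by Marx \cite{Ma} for precoloring extension and by Liu and Meng \cite{LM} for perfect matchings. Circuits of random transpositions were studied as a model of computation in \cite{ABKM}. We use no results from these papers.

\subsection{Applications}

The corollaries below are proved in Section~\ref{sec:cons}.

\subsubsection{Inequalities and the Lorentzian property}

Coefficients of monomials with a negative exponent are taken to be zero, and vectors in $\Z^k$ are padded with zeros.

\begin{corollary}\label{cor:ineq}
Let $k\ge2$, let $J\subset\Z^k$ be finite, and let $Q$ be a homogeneous real polynomial in variables indexed by $J$. The following are equivalent.
\begin{enumerate}
\item[(a)] $Q\big((c^d_{\alpha+\gamma})_{\gamma\in J}\big)\ge0$ for every Dyck path $d$ and every finitely supported integer sequence $\alpha$.
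\item[(b)] $Q\big(([{\bf y}^{\alpha+\gamma}]F)_{\gamma\in J}\big)\ge0$ for every homogeneous $e$-positive polynomial $F$ in $k$ variables and every $\alpha\in\Z^k$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:lc}
For every $\delta>0$ there are $d$, $\alpha$ and $i$ with
\[
0<(c^d_\alpha)^2<\delta\cdot c^d_{\alpha+{\bf u}_i-{\bf u}_{i+1}}\,c^d_{\alpha-{\bf u}_i+{\bf u}_{i+1}}.
\]
\end{corollary}

So \eqref{eq:lc} is false, even with a constant factor of slack. Section~\ref{sec:example} gives a counterexample that can be checked by hand.

\subsubsection{Coefficients in the elementary basis}

The numbers in Theorem~\ref{thm:hikita} can themselves be prescribed, up to a common scalar and a translation of the indices.

\begin{corollary}\label{cor:e}
In the setting of Theorem~\ref{thm:main}, write $\lambda=\lambda(d)$. For every $\mu\vdash N$ with $\mu_1\le k$ we have $b^d_\rho=Ca_\mu$, where $\rho$ is the partition with conjugate
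\[
\rho'=(\lambda_1,\dots,\lambda_r,\ M+\mu'_1,\dots,M+\mu'_k,\ \lambda_{r+k+1},\lambda_{r+k+2},\dots).
\]
\end{corollary}

\subsubsection{Computational complexity}

In \cite[Section 7.5]{MMS} it is asked whether the coefficients $c^d_\alpha$ are $\sharpP$-complete and, more specifically, whether the leading coefficient is. Theorem~\ref{thm:hard}(1) answers both questions.

The closest recent result is Panova's $\sharpP$-completeness theorem for contingency tables, Kostka numbers and Littlewood--Richardson coefficients in unary \cite{Pa}. For a disjoint union of cliques, $c^d_\alpha$ is a multiple of the number of $0$-$1$ matrices with given margins, a closely related count. We therefore claim no priority for hardness at general $\alpha$. However, the leading coefficient of such a graph is a product of factorials, and all of its monomial coefficients admit a fully polynomial randomized approximation scheme \cite{JSV}. By Theorem~\ref{thm:hard}(2), general Dyck paths admit no such scheme, in the monomial, Schur or elementary basis, unless $\mathsf{NP}=\mathsf{RP}$. Table~\ref{tab} summarizes the picture.

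\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}\hline
 & abelian paths \cite{MMS} & all Dyck paths\\ \hline
Newton polytope & permutahedron & permutahedron \cite{MMS}\\
Lorentzian & yes & no (Liu--Vinzant)\\
inequality \eqref{eq:lc} & yes & no (Corollary~\ref{cor:lc})\\
leading coefficient & polynomial time & $\sharpP$-complete, inapproximable (Theorem~\ref{thm:hard})\\ \hline
\end{tabular}
\caption{Properties of $X_{G(d)}$.}\label{tab}
\end{table}

\subsection{Outline}

Section~\ref{sec:back} describes face polynomials in terms of chains of cliques. Section~\ref{sec:gadgets} builds the gadgets. Theorem~\ref{thm:main} is proved in Section~\ref{sec:univ} and Theorem~\ref{thm:hard} in Section~\ref{sec:hard}. Section~\ref{sec:further} contains an explicit example and some open questions.

\section{Background}\label{sec:back}

\subsection{Partitions and symmetric functions}

We write $[n]=\{1,\dots,n\}$, $\mu'$ for the conjugate of $\mu$, and $\preceq$ for dominance order. Let $\Lambda_k^N$ be the space of real symmetric polynomials in $y_1,\dots,y_k$ that are homogeneous of degree $N$. It has the basis $\{e_\mu:\mu\vdash N,\ \mu_1\le k\}$, and an element is \emph{$e$-positive} if its coordinates in this basis are nonnegative. Both $s_\lambda$ and $e_{\lambda'}$ equal $m_\lambda$ plus a combination of $m_\nu$ with $\nu\prec\lambda$.

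Since $e_m({\bf y},{\bf z})=\sum_ie_i({\bf y})e_{m-i}({\bf z})$, the coefficient of any monomial in ${\bf z}$ in an $e$-positive function of $({\bf y},{\bf z})$ is $e$-positive in ${\bf y}$.

\subsection{Indifference graphs and chains of cliques}

A Dyck path $d$ of length $n$ corresponds to a weakly increasing function $h\colon[n]\to[n]$ with $h(i)\ge i$. The graph $G(d)$ has vertex set $[n]$ and an edge $ij$ whenever $i<j\le h(i)$.

\begin{definition}
A \emph{chain} consists of positive integers $n_0,\dots,n_m$ and weakly increasing functions $f_i\colon[n_{i-1}]\to\{0,\dots,n_i\}$ for $i\in[m]$, called \emph{steps}. Its graph has vertices $(i,a)$ with $a\in[n_i]$. The vertices with a given $i$ form a clique, the $i$th \emph{layer}. The only other edges join $(i-1,a)$ to $(i,b)$ for $b\le f_i(a)$.
\end{definition}

Order the vertices lexicographically. The later neighbors of each vertex form an interval that starts right after it, and the right endpoints of these intervals weakly increase. So the graph is $G(d)$ for a Dyck path $d$.

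A proper coloring is a sequence of words $w_0,\dots,w_m$, where $w_i$ has $n_i$ distinct letters, such that
\begin{equation}\label{eq:rule}
w_{i-1}(a)=w_i(b)\quad\Longrightarrow\quad b>f_i(a).
\end{equation}
We often combine \eqref{eq:rule} with the following \emph{staircase principle}: an injection $\phi\colon[p]\to\Z_{>0}$ with $\phi(b)\le b$ for all $b$ is the identity. The same holds with positions counted from the right.

\subsection{Faces of the Newton polytope}

Let $I=\{r+1,\dots,r+k\}$. A proper coloring of a chain is \emph{$I$-nested} if
\begin{itemize}
\item each layer with $n_i\le r$ or $n_i\ge r+k$ uses exactly the colors $[n_i]$, and
\item each other layer uses all of $[r]$ together with $n_i-r$ colors from $I$.
\end{itemize}
It is \emph{nested} if every layer uses the colors $[n_i]$. This is the case $k=1$. Put $\beta_j=\#\{i:n_i\ge j\}$.

\begin{lemma}\label{lem:face}
A proper coloring of a chain, of weight $\alpha$, is $I$-nested if and only if $\alpha_j=\beta_j$ for all $j\notin I$. If an $I$-nested coloring exists, then $\lambda(d)_j=\beta_j$ for all $j\notin I$, and so $X_d^{r,k}$ is the generating polynomial of the $I$-nested colorings. In particular, if nested colorings exist, then $\lambda(d)=\beta$ and their number is the leading coefficient.
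\end{lemma}

\begin{proof}
A layer contains at most $\min(n_i,j)$ colors from $[j]$. Hence
\[
\alpha_1+\dots+\alpha_j\le\sum_i\min(n_i,j)=\beta_1+\dots+\beta_j,
\]
with equality if and only if the color set of every layer contains $[j]$ or is contained in $[j]$. Equality for all $j\le r$ and all $j\ge r+k$ is thus equivalent to being $I$-nested. Since $\alpha$ and $\beta$ have the same sum, it is also equivalent to $\alpha_j=\beta_j$ for $j\notin I$.

The greedy coloring satisfies the displayed inequality. By Theorem~\ref{thm:mms}, the partial sums of $\lambda(d)$ are at least those of any $\alpha$. So if some coloring attains these equalities, then the greedy coloring does too.
\end{proof}

\begin{example}
The path of Liu and Vinzant is the chain with layers of sizes $1,3,3,1$ and steps $f_1=(1)$, $f_2=f_3=(0,0,1)$. In a nested coloring, color $1$ has position $2$ or $3$ in $w_1$ and position $1$ or $2$ in $w_2$. The pairs of positions $(2,1),(2,2),(3,1),(3,2)$ give $4,2,0,4$ colorings. This recovers the term $10\,m_{422}$ in \cite[Appendix A]{MMS}.
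\end{example}

\section{Colorings as random permutations}\label{sec:gadgets}

\subsection{Gadgets}

The group $S_n$ acts on words of length $n$ on the right, by permuting positions. Products are therefore read from left to right. Let $\sigma_j$ be the transposition of positions $j$ and $j+1$. For $A\in\R_{\ge0}[S_n]$, let $|A|$ be the sum of its coefficients. If $A\neq0$, we view $\bar A=A/|A|$ as a random permutation.

\begin{definition}
A \emph{gadget of width $n$} is a chain with $n_0=n_m=n$ and $n_i\ge n$ for all $i$. Its \emph{operator} is $\sum_\pi t_\pi\pi$, where $t_\pi$ counts the nested colorings with $w_0=12\cdots n$ and $w_m=w_0\pi$. A nonzero $A\in\R_{\ge0}[S_n]$ is \emph{realizable} if a positive multiple of $A$ is the operator of a gadget.
\end{definition}

The colors in $[n]$ occur in every layer of a gadget and can be relabeled freely. So the numbers $t_\pi$ are the same for every first word $w_0$.

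For $A\in\R_{\ge0}[S_{n+q}]$ define $\Tr_q(A)\in\R_{\ge0}[S_n]$ as follows. Apply $A$ to the word $(n+1)\cdots(n+q)\,1\cdots n$. Keep only the resulting words whose last $q$ letters exceed $n$, and delete those letters. Thus $q$ extra letters enter on the left and are required to leave on the right.

\begin{lemma}\label{lem:ops}\
\begin{enumerate}
\item The sum of all permutations in $S_n$ is realizable.
\item A product of realizable elements of the same width is realizable.
\item If $A$ is realizable of width $n$, then so is $A$ acting on the positions $p+1,\dots,p+n$ of words of length $p+n+p'$.
\item If $A$ is realizable of width $n+q$ and $\Tr_q(A)\ne0$, then $\Tr_q(A)$ is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take two layers and the step $f=0$. For (2), identify the last layer of one gadget with the first layer of the next. The operators multiply.

For (3), add $p$ vertices on the left and $p'$ on the right of every layer, and use the steps
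\[
\tilde f_i(a)=\begin{cases}a-1&a\le p,\\ p+f_i(a-p)&p<a\le p+n_{i-1},\\ a-1+n_i-n_{i-1}&a>p+n_{i-1}.\end{cases}
\]
The letters of the first and last words occur in every layer. Suppose the first $p$ letters of $w_i$ occur in $w_{i-1}$. By \eqref{eq:rule} they sit weakly further left there, so by the staircase principle they sit in the same positions. Inducting backward from the last word, the first $p$ letters never change. Inducting forward in the same way, the last $p'$ letters never change. After relabeling, the remaining letters form an arbitrary nested coloring of the original gadget. So the operator is unchanged.

For (4), prepend a layer of size $n$ with step $f(a)=q+a-1$, and append a layer of size $n$ with step $f(a)=\min(a-1,n)$. By the staircase principle, the first step shifts the word $q$ places to the right and fills the vacant positions with the extra colors in any order. The last step forces the final word to consist of the first $n$ letters of the preceding one. So the new operator is $q!$ times $\Tr_q$ of the old one.
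\end{proof}

\subsection{Gates}

A \emph{gate} is an element $1+\eps\sigma_j$ with $0\le\eps\le1$. After normalization, it swaps two adjacent letters with probability $\eps/(1+\eps)\le\frac12$.

\begin{lemma}\label{lem:gates}\
\begin{enumerate}
\item Every gate with rational $\eps$ is realizable.
\item For $m\ge2$ and $\eps_m=m/(2^m-1)$, the gate $1+\eps_m\sigma_1$ of width $2$ is realized by a gadget with $O(m)$ layers of size at most $m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:ops}(3) it suffices to treat width $2$. The case $\eps=0$ is a single layer, and $\eps=1$ is Lemma~\ref{lem:ops}(1). Otherwise write $\eps=b/(a+b)$ with positive integers $a,b$. Take layers of sizes $2,s,2$, where $s=u+b+v$, $v=2a$ and $u=2a+b-1$. Let $f_1=(0,u)$, and let $f_2$ be $0$ on the first $u+b$ positions and $1$ on the last $v$.

Start from $w_0=12$. Color $2$ must lie in the last $b+v$ positions of $w_1$, and the color $w_2(1)$ must lie in the first $u+b$. The number of ways to place colors $1$ and $2$ in $w_1$ is therefore $b(s-1)$ if $w_2=21$, and
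\[
(u+b)(b+v)-b=b(s-1)+uv
\]
if $w_2=12$. In both cases the other colors can be placed in $(s-2)!$ ways. Since $s-1=2u$, the two counts are $2ub$ and $2u(a+b)$, and their ratio is $\eps$.

(2) In width $m+1$, shuffle positions $1,\dots,m$ uniformly, apply $\frac12(1+\sigma_j)$ for $j=m,m-1,\dots,1$, and shuffle positions $2,\dots,m+1$ uniformly. Then take $\Tr_{m-1}$. Initially letter $1$ is in position $m$ and letter $2$ is in position $m+1$. Just before the last shuffle, the first letter is $2$ with probability $2^{-m}$, and it is $1$ with probability $\frac1m\sum_{j=1}^m2^{-j}=(1-2^{-m})/m$. In either case the last shuffle puts the other of these two letters in position $2$ with probability $1/m$. The ratio of the two outcomes is $\eps_m$.
\end{proof}

\subsection{A switch}

Let $1\le k\le n$ and $n\ge2$. Let $B\in\R_{\ge0}[S_{n+1}]$ be realizable, with $|B|=1$, and supported on permutations that fix $1$ and $n+1$. Define $B^{(0)},B^{(1)}\in\R_{\ge0}[S_n]$ by the substitutions $\sigma_j\mapsto\sigma_{j-1}$ and $\sigma_j\mapsto\sigma_j$, respectively. They describe how $B$ acts on $n$ letters when an extra letter is parked at the left end or at the right end. Put
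\[
Y=(1+\sigma_1)\cdots(1+\sigma_{k-1}),
\]
so that $Y=1$ if $k=1$.

\begin{proposition}\label{prop:switch}
Let $\tau,\eta$ be rational with $0<\tau\le1$ and $0<\eta\le\tau^n$. In $\R[S_{n+1}]$ put
\begin{align*}
U&=(1+\eta\sigma_1)(1+\tau\sigma_2)\cdots(1+\tau\sigma_n),\\
W&=Y\,(1+\tau\sigma_k)\cdots(1+\tau\sigma_{n-1})\,(1+\eta\tau^{k-1}\sigma_n).
\end{align*}
Then $S=\eta^{-1}\tau^{1-n}\Tr_1(UBW)$ is realizable, and
\[
S=B^{(0)}+B^{(1)}Y+\Delta,\qquad \Delta\in\R_{\ge0}[S_n],\quad|\Delta|\le4^n\tau .
\]
\end{proposition}

\begin{proof}
Expand the product by choosing, at each gate, whether it swaps. The extra letter $z$ starts in position $1$ and must end in position $n+1$. There are three kinds of terms.

\emph{The first gate of $U$ does not swap.} Then $z$ stays in position $1$ until $W$, so every gate of $W$ must swap. These swaps have weight $\eta\tau^{n-1}$ and preserve the order of the other letters. Such terms contribute
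\[
(1+\tau\sigma_1)\cdots(1+\tau\sigma_{n-1})\,B^{(0)}
\]
to $S$.

\emph{The first gate of $U$ swaps and the last gate of $W$ does not.} Neither $B$ nor the other gates of $W$ touch position $n+1$. So $z$ is already there after $U$, and every gate of $U$ must swap. This again has weight $\eta\tau^{n-1}$. Such terms contribute
\[
B^{(1)}Y(1+\tau\sigma_k)\cdots(1+\tau\sigma_{n-1}).
\]

\emph{Both of these gates swap.} These terms have total weight at most $\eta^2\tau^{k-1}4^{n-1}$. Since $\eta\le\tau^n$, they contribute at most $4^{n-1}\tau$ to $|S|$.

By convexity, $(1+\tau)^j-1\le2^j\tau$. So the first two contributions exceed $B^{(0)}$ and $B^{(1)}Y$ by nonnegative elements of total weight at most $2^{n-1}\tau$ each. Hence $|\Delta|\le(2^n+4^{n-1})\tau\le4^n\tau$. Realizability follows from Lemmas~\ref{lem:ops} and~\ref{lem:gates}.
\end{proof}

As $\tau\to0$, the random permutation $\bar S$ tends to an \emph{ideal switch}. An ideal switch chooses a \emph{state} $\iota\in\{0,1\}$, each with a fixed positive probability. It applies $B^{(0)}$ in state $0$ and $B^{(1)}\bar Y$ in state $1$.

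\section{Universality of face polynomials}\label{sec:univ}

Fix $k$, $N$ and $F$ as in Theorem~\ref{thm:main}. Let $\mu^1,\dots,\mu^T$ be the partitions of $N$ with parts at most $k$. For a nonzero polynomial $H$ with nonnegative coefficients, write $\widehat H=H/H(1,\dots,1)$. Since all $a_\mu$ are positive, there are open neighborhoods $O_t\subset\Lambda_k^N$ of $\widehat{e_{\mu^t}}$ with the following property.
\begin{itemize}
\item[$(*)$] Any $T$ polynomials, one from each $O_t$, form a basis of $\Lambda_k^N$ in which $F$ has positive coordinates.
\end{itemize}

We will build a chain in which the initial position of color $1$ selects an index $t$, and the colors of $I$ then generate a polynomial in $O_t$. The distribution of the initial position can be tuned exactly, and this produces $F$.

Throughout, $n=r+k$ and $I=\{r+1,\dots,n\}$, with $r$ chosen in Section~\ref{sec:control}. A word on $[n]$ is \emph{sorted} if its first $k$ letters are the colors of $I$. We refer to position $k+p$ as \emph{site} $p$, for $p\in[r]$. In an $I$-nested coloring, each layer of size at least $n$ contributes the factor $e_k=y_1\cdots y_k$ to the face polynomial, and each layer of size at most $r$ contributes $1$.

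\subsection{Reading a color}

A \emph{turn} is the chain with layers of sizes $n,n-1,n$ and steps
\[
f_1(a)=\begin{cases}a-1&a\le k,\\a-2&a>k,\end{cases}\qquad f_2(a)=a .
\]
A \emph{reader} consists of $k-1$ turns glued end to end.

\begin{lemma}\label{lem:reader}
In every $I$-nested coloring of a reader, the $k-1$ short layers omit distinct colors of $I$. Hence they contribute $e_k^{k-2}x_c$, where $c$ is the remaining color of $I$.

If the first word is a sorted word $c_1\cdots c_k\,u$, then there is exactly one $I$-nested coloring. It has $c=c_1$, and its last word is $c_2\cdots c_kc_1\,u$.
\end{lemma}

\begin{proof}
Consider one turn. Every letter of the short word occurs in both long words. A letter in position $b\le k-1$ of the short word comes from a position $a\le b$. So the first step preserves the first $k-1$ letters, and the omitted color comes from a position at least $k$. The second step shifts the short word one place to the right and puts the omitted color in position $1$. During the next $k-2$ turns this color starts each turn in a position less than $k$, so it is not omitted again.

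If the first word is sorted, the omitted color must be $c_k$. The letters of $u$ move left by at most one place, and hence by exactly one. So a turn sends $c_1\cdots c_k\,u$ to $c_kc_1\cdots c_{k-1}\,u$. Iterating gives the last claim.
\end{proof}

Define a linear map $\mathcal R$ on formal combinations of words by $w\mathcal R=\sum x_c\,w'$. The sum is over the $I$-nested colorings of a reader with first word $w$. Here $w'$ is the last word and $c$ is as in the lemma.

Now consider the following experiment, which depends on $t\in[T]$ and an integer $R\ge1$. Start from a uniformly random ordering of $I$. Perform $N$ \emph{reads}, each of which records the first letter and moves it to the end. Between the $j$th and $(j+1)$st reads, apply $\bar Y^R$ if $j$ is a partial sum of $\mu^t$, and do nothing otherwise. Let $H_{t,R}\in\Lambda_k^N$ be the expected product of the variables $x_c$ over the recorded letters.

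\begin{lemma}\label{lem:branch}
As $R\to\infty$ we have $H_{t,R}\to\widehat{e_{\mu^t}}$.
\end{lemma}

\begin{proof}
The support of $\bar Y$ contains the identity and generates $S_k$. So $\bar Y^R$ tends to the uniform distribution on $S_k$. In the limit, the reads split into independent runs of lengths $\mu^t_1,\mu^t_2,\dots$. A run of length $m\le k$ records a uniformly random $m$-subset of $I$, and so contributes $e_m/\binom km$.
\end{proof}

Fix $R$ so that $H_{t,R}\in O_t$ for all $t$.

\subsection{Controlling the experiment}\label{sec:control}

Put $L=(N-1)R$. We place $R$ switches between each pair of consecutive readers, and number them $\ell=1,\dots,L$. Let $\chi(t,\ell)=1$ if switch $\ell$ lies between readers $j$ and $j+1$ for a partial sum $j$ of $\mu^t$. Let $\chi(t,\ell)=0$ otherwise. Set
\[
r=L+3T+1,\qquad p_t=L+3t,\qquad
B_\ell=\prod_{t=1}^T\tfrac12\big(1+\sigma_{k+p_t-\ell+1-\chi(t,\ell)}\big)\in\R[S_{n+1}].
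\]
The indices in $B_\ell$ lie between $k+3$ and $n-1$, and they differ pairwise by at least $2$. So $B_\ell$ satisfies the hypotheses of Proposition~\ref{prop:switch}. Moreover
\begin{equation}\label{eq:lanes}
B_\ell^{(\iota)}=\prod_{t=1}^T\tfrac12\big(1+\sigma_{k+p_t-\ell+\iota-\chi(t,\ell)}\big)\qquad(\iota=0,1)
\end{equation}
acts only on the sites, and it moves each letter by at most one place. Let $S_\ell$ be the switch built from $B_\ell$ with a rational parameter $\tau$ and $\eta=\tau^n$.

For rational $0<\theta\le\frac12$, let
\[
Z=(1-\theta+\theta\sigma_{n-1})(1-\theta+\theta\sigma_{n-2})\cdots(1-\theta+\theta\sigma_{k+1}).
\]
It carries the letter at site $p$ to site $1$ with probability $(1-\theta)\theta^{p-1}$ if $p<r$, and with probability $\theta^{r-1}$ if $p=r$.

Let $\Phi$ be the linear functional equal to $1$ on words that have color $1$ in their first $k+1$ positions, and to $0$ on other words. Let $\omega_p$ be the average of the sorted words with color $1$ at site $p$. Define
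\[
F_p=\Phi\big(\omega_p\,\mathcal R\,\bar S_1\cdots\bar S_R\,\mathcal R\,\bar S_{R+1}\cdots\bar S_{2R}\,\mathcal R\cdots\bar S_L\,\mathcal R\,Z\big),
\]
where $\mathcal R$ occurs $N$ times. Every ingredient is invariant under relabeling the colors of $I$. So $F_p\in\Lambda_k^N$, and its coefficients are nonnegative rationals. Finally, put
\begin{equation}\label{eq:tilde}
\widetilde F_t=F_{p_t}+\sum_{p=p_t+1}^r2^{\,p-p_t-1}F_p .
\end{equation}

\begin{lemma}\label{lem:approx}
There are rational $\theta$ and $\tau$ such that, for every $t$, the polynomial $\widetilde F_t$ is nonzero and its normalization lies in $O_t$.
\end{lemma}

\begin{proof}
For fixed $\theta$, the $F_p$ depend continuously on $\bar S_1,\dots,\bar S_L$. So it suffices to find a suitable $\theta$ when all switches are ideal, and then to take $\tau$ small.

With ideal switches, sorted words stay sorted. By Lemma~\ref{lem:reader}, each $\mathcal R$ performs one read on the first $k$ letters and leaves the sites alone. Thus $F_p$ is the expectation of the product of the recorded variables times $\theta^{P-1}(1+O(\theta))$, where $P$ is the site of color $1$ just before $Z$. Each switch moves color $1$ by at most one site, so $P\ge p-L$. Consequently, as $\theta\to0$,
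\[
\theta^{-(p_t-L-1)}\,\widetilde F_t\ \longrightarrow\ \Pr[\mathcal E_t]\cdot\mathbb E\big[\text{product of the recorded variables}\mid\mathcal E_t\big].
\]
Here color $1$ starts at site $p_t$, and $\mathcal E_t$ is the event that it moves left at every switch.

Suppose that color $1$ has moved left at the first $\ell-1$ switches. To move left again it needs the transposition $\sigma_{k+p_t-\ell}$. The $p_t$ are spaced $3$ apart, so by \eqref{eq:lanes} this transposition is available exactly when switch $\ell$ is in state $\chi(t,\ell)$. It is then applied with probability $\frac12$.

Hence $\Pr[\mathcal E_t]>0$. Conditionally on $\mathcal E_t$, switch $\ell$ applies an independent copy of $\bar Y$ to the first $k$ letters if $\chi(t,\ell)=1$, and fixes them otherwise. This is the experiment that defines $H_{t,R}$. So the normalization of $\widetilde F_t$ tends to $H_{t,R}\in O_t$.
\end{proof}

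\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta$ and $\tau$ as in Lemma~\ref{lem:approx}. By $(*)$ we have $F=\sum_tu_t\widetilde F_t$ with all $u_t>0$. The $u_t$ are rational, because $F$ and the $\widetilde F_t$ have rational coefficients. Expanding by \eqref{eq:tilde} gives
\[
F=\sum_{p=1}^rv_pF_p
\]
with rational $v_p\ge0$. Put $V_p=v_1+\dots+v_p$. The coefficient sequence in \eqref{eq:tilde} has the property that each term is at least the sum of the preceding ones. Positive combinations inherit this property, so $V_{p+1}\ge2V_p$.

Let $D$ be the product, over $p=r-1,\dots,1$ in this order, of the normalized gates that swap sites $p$ and $p+1$ with probability $V_p/V_{p+1}$. (We take this probability to be $0$ if $V_p=0$.) These probabilities are rational and at most $\frac12$, so $D$ is realizable. It carries the letter at site $r$ to a site at most $p$ with probability $V_p/V_r$. Hence
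\[
\omega_rD=\frac1{V_r}\sum_pv_p\,\omega_p .
\]

Now glue the following pieces along layers of size $n$.
\begin{enumerate}
\item Layers of sizes $1,r,n$, with steps $f_1(1)=r-1$ and $f_2(a)=k+a-1$. The $I$-nested colorings of this piece end in the sorted words with color $1$ at site $r$, each exactly once.
\item A gadget realizing $D$.
\item $N$ readers, with gadgets realizing $S_1,\dots,S_L$ between them.
\item A gadget realizing $Z$.
\item A last layer of size $1$, with the step that is $0$ on $[k+1]$ and $1$ elsewhere. This piece applies $\Phi$.
\end{enumerate}
All layers of the gadgets have size at least $n=r+k$. So an $I$-nested coloring is nested on each gadget, and the gadget acts by its operator. Using Lemma~\ref{lem:reader}, the generating polynomial of the $I$-nested colorings is therefore
\[
C\,e_k^M\sum_pv_pF_p=C\,e_k^MF
\]
for some $C>0$ and $M\ge0$. This polynomial is nonzero, so by Lemma~\ref{lem:face} it equals $X_d^{r,k}$.
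\end{proof}

\subsection{Consequences}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{cor:ineq}]
Assume (b). The coefficient of $\prod_{j>k}x_j^{\alpha_j}$ in $X_{G(d)}$ is a homogeneous polynomial in $k$ variables, and it is $e$-positive by Theorem~\ref{thm:hikita}. This gives (a).

Assume (a). Multiplying $F$ by $e_k$ only translates its coefficients, so we may assume that $F$ has positive degree. By continuity we may also assume that all its $e$-coefficients are positive rationals. By Theorem~\ref{thm:main} and the symmetry of $X_{G(d)}$, the array in (b) is then a positive multiple of an array in (a). Since $Q$ is homogeneous, (b) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
Apply Theorem~\ref{thm:main} with $k=2$ to $F=e_1^4+e_1^2e_2+a\,e_2^2$, where $a$ is a large integer. The monomial coefficients of $F$ are $1,5,8+a,5,1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:e}]
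By Theorem~\ref{thm:mms} and unitriangularity, $b^d_\rho\ne0$ implies $\rho'\preceq\lambda$. Up to a scalar, $e_\rho$ is the chromatic symmetric function of the chain with layers of sizes $\rho_1,\rho_2,\dots$ and zero steps. The partial sums of each of its exponent vectors are at most those of $\rho'$. So if $\rho'\preceq\lambda$, then $e_\rho$ contributes to $X_d^{r,k}$ only when $\rho'_j=\lambda_j$ for all $j\notin I$.

In that case Lemma~\ref{lem:face} shows that its contribution is $e_\nu(y_1,\dots,y_k)$, where $\nu'=(\rho'_{r+1},\dots,\rho'_{r+k})$. Distinct such $\rho$ give distinct $\nu$, and these $e_\nu$ are linearly independent. Comparing with $Ce_k^MF$ gives the claim.
\end{proof}

\section{Complexity of the leading coefficient}\label{sec:hard}

An instance of \textsc{Exact Cover} is a family of subsets $A_1,\dots,A_v$ of a nonempty finite set. A solution is a subfamily that partitions the set. Deciding whether a solution exists is $\mathsf{NP}$-complete \cite{Karp}. Counting solutions is $\sharpP$-hard, since it includes counting the perfect matchings of a bipartite graph \cite{Val}.

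\begin{proposition}\label{prop:reduction}
Given an instance of \textsc{Exact Cover} with $\nu$ solutions, one can construct in polynomial time a chain and a rational number $K>0$ such that the number $c$ of nested colorings satisfies
\[
K\nu\le c\le K\big(\nu+\tfrac14\big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The problem is in $\sharpP$, since it counts colorings of a polynomial-time computable weight. Apply Proposition~\ref{prop:reduction} and compute $\lambda(d)$. If $\lambda(d)\ne\beta$, then $c=0$ by Lemma~\ref{lem:face}, and so $\nu=0$. Otherwise $c$ is the leading coefficient and $\nu=\lfloor c/K\rfloor$. This proves (1).

For (2) we may again assume $\lambda(d)=\beta$. Suppose the chain has $s$ vertices, and join $t$ copies of it by zero steps. The result has $st$ vertices and leading coefficient $c^t$. This number is at least $K^t$ if $\nu>0$, and at most $(K/4)^t$ if $\nu=0$. An estimate within a factor less than $2^t$ distinguishes the two cases. Taking $t$ to be a sufficiently large fixed power of $s$ ensures that $(st)^{1-\delta}<t$.
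\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Introduce Boolean variables $\xi_1,\dots,\xi_v$. For each element of the ground set, take the clause saying that some set containing it is chosen. For each intersecting pair $A_i,A_{i'}$ with $i<i'$, take the clause $\neg\xi_i\vee\neg\xi_{i'}$. There are $\nu$ satisfying assignments. Under any of them, each clause has either exactly one true literal or only true literals.

\smallskip
\emph{The chain.} Let $m$ be the number of clauses and $n=4m$. The $j$th \emph{cell} consists of the positions $4j-3,\dots,4j$. Its two \emph{halves} are its first two and its last two positions. For each variable define
\[
B_i=\prod_{j:\ \xi_i\text{ in clause }j}\tfrac12(1+\sigma_{4j-2})\prod_{j:\ \neg\xi_i\text{ in clause }j}\tfrac12(1+\sigma_{4j-1})\ \in\R[S_{n+1}].
\]
Interpret the state $\iota$ as the truth value of $\xi_i$. If the literal of $\xi_i$ in clause $j$ is true, then $B_i^{(\iota)}$ acts on cell $j$ by the \emph{central} gate $\frac12(1+\sigma_{4j-2})$. If the literal is false, then it acts within one half of the cell.

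Let $S_i$ be the switch built from $B_i$ with $k=1$. Choose $\tau$ and $\eta$ among the numbers $\eps_q$ of Lemma~\ref{lem:gates}(2), with $q$ polynomially bounded, so that
\begin{equation}\label{eq:tau}
m!\,n!\,2^m3^v4^n\,\tau\le\tfrac14\qquad\text{and}\qquad\eta\le\tau^n.
\end{equation}
Then $S_1\cdots S_v$ is realized by a gadget of polynomial size. Its operator is $K_0S_1\cdots S_v$, where $K_0$ is computable in polynomial time, because every scalar in the proofs of Lemma~\ref{lem:ops}, Lemma~\ref{lem:gates}(2) and Proposition~\ref{prop:switch} is explicit. By that proposition,
\begin{equation}\label{eq:expand}
S_1\cdots S_v=\sum_{\iota\in\{0,1\}^v}B_1^{(\iota_1)}\cdots B_v^{(\iota_v)}+\Delta,
\end{equation}
where $\Delta$ has nonnegative coefficients and $|\Delta|\le(2+4^n\tau)^v-2^v\le3^v4^n\tau$.

Prepend a layer of size $m$ with step $f(j)=4j-2$. Append a layer of size $m$ with step $f(a)=\#\{j\in[m]:4j-2<a\}$. Call the colors in $[m]$ \emph{marked}. The two new steps impose the following conditions, for all $j\in[m]$.
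\begin{enumerate}
\item[(i)] The $j$th letter of the first word enters the gadget in a position greater than $4j-2$.
\item[(ii)] The $j$th letter of the last word leaves the gadget in a position at most $4j-2$.
\end{enumerate}

\smallskip
\emph{The count.} For $\pi\in S_n$, let $\Omega(\pi)$ be the number of choices of the first, second and last words that satisfy (i) and (ii) when the gadget applies $\pi$. Extend $\Omega$ linearly. Then $c=K_0\,\Omega(S_1\cdots S_v)$, and $0\le\Omega(\pi)\le m!^2\,n!$.

Suppose that $\pi$ preserves every cell. The first $j$ cells contain at most $j$ marked colors by (i), and at least $j$ by (ii). So each cell contains exactly one. By the staircase principle, the marked color in cell $j$ is the $j$th letter of both the first and the last word. It must start in the right half of the cell and end in the left half. Therefore
\[
\Omega(\pi)=m!\,(3m)!\prod_{j=1}^m\Omega_j(\pi),
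\]
where $\Omega_j(\pi)$ is the number of letters that $\pi$ moves from the right half to the left half of cell $j$.

Under a fixed assignment $\iota$, the cells evolve independently. If clause $j$ has no true literal, then $\Omega_j=0$. If it has exactly one, then the cell receives one central gate and otherwise only gates within its halves, so $\mathbb E\,\Omega_j=\frac12$. If it has only true literals, then $\mathbb E\,\Omega_j=\frac12$ again, because the central gate is idempotent.

Hence $\Omega$ takes the value $m!\,(3m)!\,2^{-m}\nu$ on the sum in \eqref{eq:expand}. By \eqref{eq:tau},
\[
0\le\Omega(\Delta)\le m!^2\,n!\,3^v4^n\tau\le\tfrac14\,m!\,(3m)!\,2^{-m}.
\]
The proposition follows with $K=K_0\,m!\,(3m)!\,2^{-m}$.
\end{proof}

\section{Further examples and questions}\label{sec:further}

\subsection{An explicit failure of log-concavity}\label{sec:example}

The chains of Section~\ref{sec:univ} are large. Here is a smaller one that violates \eqref{eq:lc}.

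\begin{example}
Take $r=1$, $I=\{2,3\}$ and $\eps=1/20$. The chain has exactly four layers of size $2$. Each of them holds color $1$ and one color of $I$, whose position ($1$ or $2$) we track. The chain is glued from four pieces.

The first piece starts with layers of sizes $1$ and $3$ and the step $f=(2)$. It continues with a gadget for $1+\frac2{39}\sigma_2$, and ends in a layer of size $2$ with step $f=(0,0,1)$. For either color of $I$, the two positions receive weights proportional to
\[
\big(2+\tfrac2{39},\ \tfrac4{39}\big)\ \propto\ (1,\eps).
\]

The second and fourth pieces are both obtained by applying the construction of Lemma~\ref{lem:ops}(4), with $q=1$, to a gadget of width $3$ for $(1+\sigma_1)(1+\eps\sigma_2)$. Index rows by the old position and columns by the new one. Up to a common scalar, such a piece has transfer matrix $\eps\,\mathrm{Id}$ if the color from $I$ stays the same, and $\left(\begin{smallmatrix}\eps&0\\1&1\end{smallmatrix}\right)$ if it changes.

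The third piece is the single step $f=(0,1)$ between two layers of size $2$. Its two transfer matrices are $\mathrm{Id}$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.

Sum over the $16$ color sequences and over the final position. After removing a scalar and a power of $y_1y_2$, the coefficients of $y_1^4$, $y_1^3y_2$ and $y_1^2y_2^2$ in $X_d^{1,2}$ are
\[
\eps^2(1+\eps),\qquad\eps^2(13+\eps),\qquad4\eps(1+\eps)(2+\eps).
\]
So five consecutive coefficients of $X_{G(d)}$ along a root direction are proportional to $7,87,1148,87,7$. Since $87^2=7569<8036=7\cdot1148$, inequality \eqref{eq:lc} fails.
\end{example}

\subsection{What remains open}

Theorem~\ref{thm:main} realizes every rational point in the interior of the $e$-positive cone exactly, but boundary points only as limits. Some boundary points cannot occur exactly. Indeed, by Theorem~\ref{thm:mms} the support of a face polynomial has a greatest partition in dominance order, and this fails for $e_{411}+e_{33}$ when $k\ge4$.

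\begin{question}
Which points on the boundary of the $e$-positive cone are face polynomials, up to a scalar and a monomial?
\end{question}

Our gadgets use many auxiliary colors, and the exponent $M$ is large. For these reasons our results do not settle the next two questions.

\begin{question}
What is the least $K$ such that \eqref{eq:lc} fails for some $X_{G(d)}(x_1,\dots,x_K)$?
\end{question}

\begin{question}
Is $\log X_{G(d)}(x_1,\dots,x_K)$ concave on the positive orthant whenever the polynomial is nonzero?
\end{question}

\begin{thebibliography}{ABKM}

\bibitem[ABKM]{ABKM} S. Aaronson, A. Bouland, G. Kuperberg and S. Mehraban, \emph{The computational complexity of ball permutations}, Proc. 49th ACM STOC (2017), 317--327.

\bibitem[BC]{BC} P. Brosnan and T. Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018), 955--1001.

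\bibitem[BH]{BH} P. Br\"and\'en and J. Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) 192 (2020), 821--891.

\bibitem[Ch]{Ch} T. Y. Chow, \emph{Note on the Schur-expansion of $X_G$ for indifference graphs $G$}, unpublished note (2015).

\bibitem[Hi]{Hi} T. Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[JSV]{JSV} M. Jerrum, A. Sinclair and E. Vigoda, \emph{A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries}, J. ACM 51 (2004), 671--697.

\bibitem[Kaf]{Ka} B. Kafidov, \emph{Log-concavity of elementary coefficients for low-rank abelian Hessenberg graphs, with a counterexample in general}, arXiv:2607.20595.

\bibitem[Kar]{Karp} R. M. Karp, \emph{Reducibility among combinatorial problems}, in Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem[LM]{LM} C. Liu and B. Meng, \emph{Hidden circuits and exact counting in ordered graphs}, arXiv:2609.18132.

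\bibitem[Ma]{Ma} D. Marx, \emph{Precoloring extension on unit interval graphs}, Discrete Appl. Math. 154 (2006), 995--1002.

\bibitem[MM]{MM} J. P. Matherne and A. H. Morales, \emph{Chromatic symmetric functions of claw-free graphs are not Schur positive}, preprint (2026).

\bibitem[MMS]{MMS} J. P. Matherne, A. H. Morales and J. Selover, \emph{The Newton polytope and Lorentzian property of chromatic symmetric functions}, arXiv:2201.07333 (version with Appendix A).

\bibitem[OAI]{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint (2026), github.com/openai/math.

\bibitem[Pa]{Pa} G. Panova, \emph{Counting contingency tables, Kostka numbers, and Littlewood--Richardson coefficients with unary inputs is \#P-complete}, preprint (2026).

\bibitem[Pr]{Pr} J. Prajapati, \emph{A counterexample to the claw-free Schur-positivity conjecture}, arXiv:2607.26364.

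\bibitem[SS]{SS} R. P. Stanley and J. R. Stembridge, \emph{On immanants of Jacobi--Trudi matrices and permutations with restricted position}, J. Combin. Theory Ser. A 62 (1993), 261--279.

\bibitem[St]{St} R. P. Stanley, \emph{A symmetric function generalization of the chromatic polynomial of a graph}, Adv. Math. 111 (1995), 166--194.

\bibitem[Vak]{Vak} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. 164 (2006), 569--590.

\bibitem[Val]{Val} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.

\end{thebibliography}

\end{document}
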